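\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\calA}{\mathcal A}

\title{Tower heights for color-avoiding and unbalanced cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Lee and Tran proved that the Ramsey number of a $k$-uniform monotone path has tower height only about $k/p$ when the path may use $p$ colors. We show that cliques admit almost no such saving, even if they have few more than $k$ vertices and we ask for much less than a missing color.

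Let $D_k(m;q,\ve)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $\{1,\dots,N\}$ has an $m$-set in which the density of some color differs from $1/q$ by more than $\ve$. For fixed $q$ and $\ve$, and $n$ between a constant and $k/\log k$, we prove that $D_k(k+n;q,\ve)$ is a tower of twos of height $k-\Theta(k/n)$. Thus forcing a $51\%$ majority takes asymptotically the same tower height as forcing a monochromatic set. We also show that the saving for paths disappears once an edge may skip a single vertex: for the square of a monotone path, avoiding one color out of $q$ requires height $k-O_q(1)$.

Both lower bounds rest on one observation. Periodic behavior of iterated stepping-up sequences, which is what obstructs colorings of paths, is destroyed by deleting a single vertex.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Ramsey's theorem, there is a least integer $R_k(m;q)$ such that every $q$-coloring of the $k$-subsets of a set of that size has a monochromatic $m$-set. These numbers are measured by the tower functions $T_1(x)=x$ and $T_{i+1}(x)=2^{T_i(x)}$, where $i$ is called the height. Erd\H{o}s and Rado~\cite{ER} bounded $R_k(m;q)$ by a tower of height $k$. The stepping-up method of Erd\H{o}s and Hajnal (see~\cite{EHR,GRS}) shows that height $k-1$ is necessary for large $m$.

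Much sparser targets already need towers of this size. The \emph{monotone path} $P_n^{(k)}$ has vertices $v_1<\dots<v_{n+k-1}$, and its edges are the sets of $k$ consecutive vertices. Its Ramsey number generalizes the two classical theorems of Erd\H{o}s and Szekeres~\cite{ES}, and Moshkovitz and Shapira~\cite{MS} showed that it has height $k-1$.

It is natural to ask how much of the tower is due to the demand for a single color. Let $A_k(n;q,p)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ contains a copy of $P_n^{(k)}$ with at most $p$ colors. Mulrenin, Pohoata and Zakharov~\cite{MPZ} discovered that extra colors can lower the height, and the full effect was found recently.

\begin{theorem}[Choi--Lee--Tran~\cite{CLT}]\label{thm:CLT}
Let $p\ge2$ and $k\ge2$. As a function of $n$, the number $A_k(n;q,p)$ has tower height at most $\lceil (k-1)/p\rceil$ for every $q>p$. Equality holds when $q$ is large in terms of $p$.
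\end{theorem}

This paper concerns the corresponding question for cliques. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} proved tower-type lower bounds for cliques with few colors, when the clique is large compared with $k$. For cliques with barely more than $k$ vertices, the known bounds come from colorings of shift graphs. Pudl\'ak, R\"odl and Wesley~\cite{PRW} showed that $R_k(k+1;2)$ has height at least about $k/4$, and Bai, Du, Hu, Liu and Wang~\cite{BDHLW} raised this to about $k/2$.

We consider a requirement that is much weaker than avoiding a color. Given a $q$-coloring of $k$-sets, call a set $X$ \emph{$\ve$-balanced} if, for each color, the proportion of $k$-subsets of $X$ with that color is within $\ve$ of $1/q$. Let $D_k(m;q,\ve)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ has an $m$-set that is not $\ve$-balanced.

Pudl\'ak and R\"odl~\cite{PR} studied this function for two colors and $m=k+n$. In a suitable range of $n$ they obtained a lower bound of height about $k/n$, with $\ve$ exponentially small in $n$. For fixed $\ve$ this gives a height that is some constant fraction of $k$, while the Erd\H{o}s--Rado bound has height about $k$. Our main theorem closes this gap and also finds the order of the second term.

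\begin{theorem}\label{thm:main}
Let $q\ge2$ and $0<\ve<1-1/q$. There are constants $c,C>0$ such that, for all sufficiently large $k$ and all $n$ with $2C\le n\le k/\log k$,
\[
T_{\lfloor k-Ck/n\rfloor}(2)\ <\ D_k(k+n;q,\ve)\ \le\ T_{\lfloor k-ck/n\rfloor}(2).
\]
\end{theorem}

Write $\log^*x$ for the least $i\ge1$ with $T_i(2)\ge x$.

\begin{corollary}\label{cor:main}
Fix $q\ge2$ and $0<\ve<1-1/q$. If $m=m(k)$ satisfies $m-k\to\infty$ and $\log^*m=o(k)$, then both $\log^*D_k(m;q,\ve)$ and $\log^*R_k(m;q)$ equal $(1+o(1))k$.
\end{corollary}

Our second theorem shows how little must be added to a path before the saving in Theorem~\ref{thm:CLT} is lost. The \emph{square} $S_n^{(k)}$ has the same vertices as $P_n^{(k)}$, and its edges are all $k$-sets contained in $k+1$ consecutive vertices. So an edge may skip one vertex. Define $B_k(n;q,p)$ in the same way as $A_k(n;q,p)$, with $S_n^{(k)}$ in place of $P_n^{(k)}$.

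\begin{theorem}\label{thm:square}
For every $q\ge2$ there is a constant $C$ such that the following hold for all $p<q$ and all sufficiently large $k$.
\begin{enumerate}[\rm(i)]
\item For every $n\ge8k^2$ we have $B_k(n;q,p)>T_{k-C}(\lfloor n/2\rfloor)$.
\item We have $B_k(q+2;q,p)>T_{k-C\log^*k}(2)$. In particular, the $k$-subsets of a set of this size can be $q$-colored so that every set of $k+q+1$ vertices contains all $q$ colors.
\end{enumerate}
\end{theorem}

Since $B_k(n;q,p)\le R_k(n+k-1;q)$, the tower height of $B_k(n;q,p)$ is $k-O_q(1)$, compared with at most $\lceil(k-1)/p\rceil$ for the path.

These results concern large uniformity. We do not settle the conjecture of Mulrenin, Pohoata and Zakharov on color-avoiding $3$-uniform cliques, and we do not improve the bound on $R_k(k+1;2)$. See Section~\ref{sec:conclusion}.

\subsection{High-level overview}

For the upper bound in Theorem~\ref{thm:main}, we fix about $k/n$ vertices and apply Ramsey's theorem to their link. Most edges of a $(k+n)$-set contain all the fixed vertices.

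For the lower bounds, we apply the stepping-up map to an increasing sequence repeatedly, until the result fails to be monotone. We record the number of steps taken and the up/down word of the last sequence. If this word has no short period, then nearby translates of a window carry different records. A standard symmetry-breaking procedure turns such records into a coloring that runs through all $q$ colors almost cyclically as the window slides.

Periodic words are a real obstacle, and they are central to~\cite{CLT} as well. There the stepping-up is continued through the periodic case, at a cost of $p$ in uniformity for each exponential. We instead remove the periodic case. Deleting a suitable vertex deletes one term at every level, which puts the two halves of the word out of phase. This gives Theorem~\ref{thm:square}.

Moreover, the position of the deleted vertex can almost be read off from the result. A double count then shows that a random $k$-subset of \emph{any} $(k+n)$-set is unlikely to be periodic. The vertices omitted near its two ends slide the window by a binomially distributed amount, so its color is almost uniform.

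\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and introduces depth. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:periodic} studies deletions from periodic sequences, and Section~\ref{sec:sliding} supplies the sliding coloring. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and monotone means strictly monotone. We identify a set of integers with its increasing enumeration. The length of a sequence $x$ is $|x|$, and $x-u$ denotes $x$ with the term $u$ deleted. An \emph{interval} of $x$ is a block of consecutive terms.

A word $w$ has \emph{period} $d$ if $w_i=w_{i+d}$ whenever both sides are defined. If a nonconstant word has a period at most $M$, then any $M$ consecutive letters of it form a nonconstant word. We also use the following classical result.

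\begin{theorem}[Fine--Wilf~\cite{FW}]\label{thm:FW}
Two infinite sequences with periods $d$ and $d'$ that agree in their first $d+d'-\gcd(d,d')$ terms are equal.
\end{theorem}

\subsection{Iterated stepping-up}

For distinct integers $u,v\ge0$, let $\delta(u,v)$ be the index of the highest binary digit in which they differ, with indices starting at $0$. It is standard~\cite{GRS} that every monotone triple $u,v,w$ satisfies
\begin{equation}\label{eq:delta}
\delta(u,v)\ne\delta(v,w)\qquad\text{and}\qquad \delta(u,w)=\max\{\delta(u,v),\delta(v,w)\}.
\end{equation}
For a monotone sequence $x$, let $\partial x=(\delta(x_1,x_2),\delta(x_2,x_3),\dots)$. Put $\partial^0x=x$, and put $\partial^ix=\partial(\partial^{i-1}x)$ whenever $\partial^{i-1}x$ is monotone.

Fix integers $h,b\ge2$ and let $V=\{0,1,\dots,T_h(b)-1\}$.

\begin{definition}
Let $x$ be an increasing sequence in $V$ with $|x|\ge h+2$. Its \emph{depth} $\dep(x)$ is the least $j\in[h-1]$ for which $\partial^jx$ is not monotone, or $\infty$ if there is no such $j$. If $\dep(x)=j<\infty$, the \emph{word} $w(x)\in\{+,-\}^{|x|-j-1}$ lists the signs of the consecutive differences of $\partial^jx$.
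\end{definition}

The word is well defined by~\eqref{eq:delta}. It is nonconstant and has length at least $|x|-h$.

\begin{proposition}\label{prop:depth}
The following hold for increasing sequences in $V$ of length at least $h+2$.
\begin{enumerate}[\rm(i)]
\item If $x'$ is a subsequence of $x$, then $\dep(x')\ge\dep(x)$.
\item If $|x|\ge h+b$, then $\dep(x)<\infty$.
\item If $\dep(x)<\infty$, then some interval of $x$ of length $h+2$ has the same depth.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:delta}, if $y'$ is a subsequence of a monotone sequence $y$, then $\partial y'$ is a subsequence of $\partial y$. Iterating gives (i). The terms of $\partial^ix$ are less than $T_{h-i}(b)$. In (ii), the sequence $\partial^{h-1}x$, if defined, therefore has more than $b$ terms in $\{0,\dots,b-1\}$ and is not monotone. For (iii), let $j=\dep(x)$. Some three consecutive terms of $\partial^jx$ are not monotone, and they are computed from $j+3\le h+2$ consecutive terms of $x$.
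\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We need the Erd\H{o}s--Rado bound with its dependence on the uniformity.

\begin{lemma}\label{lem:ER}
If $1\le j\le k$ and $t\ge\max\{j,2\}$, then $R_j(t;q)\le T_j\big((qt)^{2(k+q)}\big)$.
\end{lemma}

\begin{proof}
Write $R_i=R_i(t;q)$ and $B=k+q$. We have $R_1\le qt$, and the recursion of~\cite{ER} gives $\log R_i\le R_{i-1}^{\,i}\log q\le R_{i-1}^{B}$ for $2\le i\le j$. Hence $\log(R_i^{2B})\le 2B R_{i-1}^B\le R_{i-1}^{2B}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\beta=(1-1/q-\ve)/2$ and $r=\lfloor\beta k/n\rfloor$. Take a $q$-coloring on $r+R_{k-r}(k+n-r;q)$ vertices and fix a set $Z$ of $r$ vertices. There is a set $X\supseteq Z$ of size $k+n$ in which all $k$-sets containing $Z$ have the same color. A random $k$-subset of $X$ misses a given vertex with probability $n/(k+n)$. It therefore contains $Z$ with probability at least $1-\beta>1/q+\ve$, so $X$ is not $\ve$-balanced.

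For large $k$ we have $(2qk)^{2(k+q)}\le2^{2^k}$. Lemma~\ref{lem:ER} now gives
\[
D_k(k+n;q,\ve)\le T_{k-r+\log^*k+2}(2).
\]
Since $k/n\ge\log k$, we may take $c=\beta/2$.
\end{proof}

\section{Deletions from periodic sequences}\label{sec:periodic}

Fix an integer $M\ge2$. An increasing sequence $x$ in $V$ of finite depth, with $|x|\ge h+M$, is \emph{periodic} if $w(x)$ has a period at most $M$. Otherwise it is \emph{aperiodic}. Sequences of infinite depth are neither.

\begin{lemma}\label{lem:hereditary}
A sequence that contains an aperiodic interval is aperiodic.
\end{lemma}

\begin{proof}
Let $x'$ be an aperiodic interval of $x$. Then $j=\dep(x)$ is finite by Proposition~\ref{prop:depth}(i). Suppose that $x$ is periodic. The sequence $\partial^jx'$ is an interval of $\partial^jx$, so its signs form a block of $w(x)$ of length at least $|x'|-h\ge M$. This block is nonconstant. Hence $\dep(x')=j$ and $w(x')$ is this block, which has a period at most $M$. This is a contradiction.
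\end{proof}

Next we record aperiodicity using a bounded alphabet. Let $x$ be aperiodic with word $w$. For $d\in[M]$, let $i_d$ be the least $i$ with $w_i\ne w_{i+d}$. The \emph{signature} of $x$ is
\[
\rho(x)=\big(w_1,\dots,w_M;\ i_1\bmod (M+1),\dots,i_M\bmod(M+1)\big).
\]
All other sequences receive the signature $*$. The number of signatures depends only on $M$.

\begin{lemma}\label{lem:signature}
Let $x$ and $x'$ be aperiodic intervals of an increasing sequence, with the same length and depth. If $x'$ starts $d$ places after $x$, where $1\le d\le M$, then $\rho(x)\ne\rho(x')$.
\end{lemma}

\begin{proof}
The two words satisfy $w'_i=w_{i+d}$ whenever $i+d\le|w|$. Let $i=i_d$ be the index defined by $w$. If $i\le d$, then $w'_i=w_{i+d}\ne w_i$, so the first $M$ letters differ. If $i>d$, then the corresponding index for $w'$ is $i-d$, which differs from $i$ modulo $M+1$.
\end{proof}

Now let $x$ be periodic, with $|x|\ge h+3M+3$, depth $j$ and word $w$. Let $e$ be the number of $i\in[j-1]$ for which $\partial^ix$ is increasing. We call the term $x_{a+e}$ \emph{active} if
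\[
2M+3\le a\le|w|-M.
\]
The active terms form an interval of $x$ of length at least $|x|-h-3M-2$. The following lemma is the key to both lower bounds.

\begin{lemma}\label{lem:delete}
Let $x$ be periodic with $|x|\ge h+3M+3$, and let $u$ be an active term of $x$.
\begin{enumerate}[\rm(i)]
\item The sequence $x-u$ is aperiodic and has the same depth as $x$.
\item Suppose that $x-u=x'-u'$, where $x'$ is periodic and $u'$ is active in $x'$. Then the position of $u$ in $x$ and the position of $u'$ in $x'$ differ by at most $M+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ and $\partial y$ both be monotone. By~\eqref{eq:delta}, if $\partial y$ is increasing, then deleting $y_{i+1}$ deletes the $i$th term of $\partial y$. If $\partial y$ is decreasing, then deleting $y_i$ does so. Consequently, deleting $u=x_{a+e}$ removes exactly one term from each of $\partial^0x,\dots,\partial^{j-1}x$, and it removes the $a$th term from $\partial^{j-1}x$. All these sequences remain monotone in the same directions.

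Write $\partial^jx=(d_1,d_2,\dots)$. By~\eqref{eq:delta} again,
\[
\partial^j(x-u)=(d_1,\dots,d_{a-2},\ \max\{d_{a-1},d_a\},\ d_{a+1},\dots).
\]
So the sign word $w^-$ of this sequence satisfies
\begin{equation}\label{eq:phase}
w^-_i=w_i\quad(1\le i\le a-3),\qquad w^-_i=w_{i+1}\quad(a\le i\le|w|-1).
\end{equation}
The first range has at least $2M$ indices, and the second has at least $M$. In particular $w^-$ is nonconstant, so $\dep(x-u)=j$.

If $w^-$ had a period at most $M$, then Theorem~\ref{thm:FW}, applied to the periodic extensions of $w$ and $w^-$, would give $w^-_i=w_i$ for all $i<|w|$. The second part of~\eqref{eq:phase} would then make $w$ constant on $M$ consecutive letters, which is impossible. This proves (i).

For (ii), note that $j$ and $e$ can be recovered from $x-u$, so they are the same for $x'$. Write $u'=x'_{a'+e}$ and assume by symmetry that $a\le a'$. The words of $x$ and $x'$ have the same length, and both agree with $w^-$ in their first $2M$ letters. They are equal by Theorem~\ref{thm:FW}. Applying~\eqref{eq:phase} to both deletions gives $w_{i+1}=w^-_i=w_i$ for $a\le i\le a'-3$. This range has fewer than $M$ indices, so $a'-a\le M+1$.
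\end{proof}

\section{A sliding coloring}\label{sec:sliding}

A sequence is \emph{$M$-separated} if any two terms in distinct positions at distance at most $M$ are different. The next lemma combines known ideas: the color reduction of Cole and Vishkin~\cite{CV} (see also Linial~\cite{Linial}), and the use of well-spaced markers as in Krieger~\cite{Krieger}. We include the proof.

\begin{lemma}\label{lem:sliding}
Let $q\ge2$ and $M\ge q^2$. For every finite alphabet $\calA$ there are an integer $L=O_M(\log^*|\calA|)$ and a map $g\colon\calA^L\to[q]$ with the following property. If $s$ is an $M$-separated sequence over $\calA$, then the sequence $\gamma_i=g(s_i,\dots,s_{i+L-1})$ satisfies:
\begin{enumerate}[\rm(a)]
\item any $q+1$ consecutive terms contain all $q$ colors;
\item among any $t$ consecutive terms, the number of occurrences of each color differs from $t/q$ by at most $qt/M+2q$.
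\end{enumerate}
\end{lemma}

\begin{proof}
After enlarging $\calA$ to size at least $M+1$, every $M$-separated sequence extends to one indexed by $\mathbb Z$. It suffices to give a translation-invariant rule for such sequences in which each output depends only on terms within distance $O_M(\log^*|\calA|)$.

First we shrink the alphabet. If it has size $Q$, write its symbols as strings of $\lceil\log Q\rceil$ bits. For each $d\in[M]$, record at position $i$ the first bit position in which $s_i$ and $s_{i+d}$ differ, together with that bit of $s_i$. The $d$th records at $i$ and $i+d$ are different. So the tuples of records form an $M$-separated sequence over at most $(2\lceil\log Q\rceil)^M$ symbols. When $Q$ exceeds a constant $Q_0=Q_0(M)$, two such rounds leave at most $\log Q$ symbols. Thus $O(\log^*|\calA|)$ rounds, each looking $M$ places ahead, reduce the alphabet to at most $Q_0$ symbols.

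Next, go through these symbols in a fixed order. Mark every position that carries the current symbol and has no previously marked position within distance $M$. Consecutive marks are then between $M+1$ and $2M+1$ apart. Whether a position is marked depends only on the symbols within distance $MQ_0$.

The marks cut $\mathbb Z$ into segments. Consider a segment of length $t>q^2$, and let $r\in\{0,\dots,q-1\}$ be the residue of $t$ modulo $q$. Split the segment into $r$ blocks of length $q+1$ followed by blocks of length $q$. Color the short blocks $1,2,\dots,q$ and the long blocks $1,2,\dots,q,q$.

Consecutive occurrences of a color are at most $q+1$ apart, which gives (a). Any $t$ consecutive positions meet at most $t/M+2$ segments, so they include at most $(q-1)(t/M+2)$ final positions of long blocks. The remaining positions are colored cyclically. This gives (b).
\end{proof}

Define the \emph{type} of a sequence $x$ to be the pair $(\dep(x),\rho(x))$. For $h\le k$ the types lie in an alphabet of size $O_M(k)$. Lemmas~\ref{lem:hereditary} and~\ref{lem:signature} have the following consequence.

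\begin{corollary}\label{cor:separated}
Let $x^{(1)},x^{(2)},\dots$ be intervals of the same length in an increasing sequence, starting at consecutive positions. If they all contain a common aperiodic interval, then their types form an $M$-separated sequence. If they also have the same depth, then their signatures form an $M$-separated sequence.
\end{corollary}

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Squares of paths}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $M=q^2$. In each part we construct a coloring in which every copy of the relevant square receives all $q$ colors.

We begin with (ii). Take $L=O_q(\log^*k)$ and $g$ from Lemma~\ref{lem:sliding} for the alphabet of types, and set
\[
\ell=k-L+1,\qquad h=k-2L-q-3M-1,\qquad b=2.
\]
A $k$-subset of $V$ has $L$ intervals of length $\ell$. Color it by applying $g$ to their types, read from left to right.

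Let $X$ be a set of $k+q+1$ vertices. Its \emph{core} $z$ is the interval in positions $L+q,\dots,\ell$, which has length $h+3M+3$. By Proposition~\ref{prop:depth}(ii), the core has finite depth. If $z$ is aperiodic, let $u$ be the last vertex of $X$. Otherwise let $u$ be an active term of $z$, so that $z-u$ is aperiodic by Lemma~\ref{lem:delete}(i).

The sequence $X-u$ has $L+q$ intervals of length $\ell$. They all contain $z$ in the first case and $z-u$ in the second. By Corollary~\ref{cor:separated} their types are $M$-separated. By Lemma~\ref{lem:sliding}(a), the $q+1$ intervals of length $k$ in $X-u$ receive all $q$ colors. Each of them is an edge of the copy of $S^{(k)}_{q+2}$ on $X$. This proves (ii).

For (i), apply Lemma~\ref{lem:sliding} to the alphabet of signatures, so that $L=O_q(1)$. Define $\ell$ and $h$ by the same formulas, let $b=\lfloor n/2\rfloor$, and color using signatures in place of types.

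Let $Y$ be a set of $n+k-1$ vertices. Since $n\ge8k^2$, it has intervals $I_0\subset I_1\subset\dots\subset I_h$ such that $|I_0|=h+b$ and each $I_{i+1}$ extends $I_i$ by $2k$ vertices at both ends. By Proposition~\ref{prop:depth}, their depths lie in $[h-1]$ and do not increase. Hence $\dep(I_i)=\dep(I_{i+1})=j$ for some $i<h$ and some $j$.

Choose an interval of $I_i$ of length $h+2$ and depth $j$. Let $X$ be the interval of $Y$ of length $k+q+1$ whose core $z$ begins with it. Then $X\subseteq I_{i+1}$, so $\dep(z)=\dep(X)=j$. Choose $u$ as before. Every interval of length $\ell$ in $X-u$ is a subsequence of $X$ and contains an aperiodic interval of depth $j$, namely $z$ or $z-u$. All these intervals therefore have depth $j$, and their signatures are $M$-separated by Corollary~\ref{cor:separated}. As before, all $q$ colors appear on edges of the square on $Y$.
\end{proof}

\subsection{Balanced colorings}

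\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose constants $M\ge q^2$ and $K\ge1$ such that
\begin{equation}\label{eq:constants}
\frac qM+\frac{4q}{\sqrt K}+\frac{10}K\le\frac\ve2.
\end{equation}
We prove the theorem with $C=16K$. Set
\[
W=\lceil Kk/n\rceil,\qquad h=k-8W,\qquad b=2.
\]
Then $W\ge\log k$ and $h\ge k-Ck/n\ge k/2$. Take $L$ and $g$ from Lemma~\ref{lem:sliding} for the alphabet of types. As $k$ is large, $L\le W$.

To color a $k$-set $F\subseteq V$, discard its first $W$ and its last $W$ vertices. What remains has $L$ intervals of length $\ell=k-2W-L+1$, and we apply $g$ to their types.

Fix a set $X\subseteq V$ of size $k+n$ and let $F$ be a uniformly random $k$-subset of $X$. We must show that each color has probability within $\ve$ of $1/q$. Let $F^\circ$ be obtained from $F$ by discarding its first $3W$ and its last $3W$ vertices. It has length $h+2W$, so it has finite depth.

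\begin{claim}\label{clm:rare}
The probability that $F^\circ$ is periodic is at most $2/K+2/k$.
\end{claim}

\begin{proof}
Let $\eta=1/(4M+8)$. Call $F$ \emph{dense} if it omits at most $\eta W$ vertices from every interval of $X$ of length $2W$. Any $r$ given vertices are all omitted with probability at most $(n/k)^r\le(\log k)^{-r}$. For large $k$, the probability that $F$ is not dense is therefore at most
\[
2k\cdot2^{2W}(\log k)^{-\eta W}\le 2k\cdot2^{-2W}\le2/k.
\]

Call a pair $(F,u)$ \emph{good} if $F^\circ$ is periodic, $u$ is active in $F^\circ$, and the $2M+5$ consecutive vertices of $F$ centered at $u$ are also consecutive in $X$.

Suppose that $F$ is dense and $F^\circ$ is periodic. There are at least $2W-3M-2\ge W$ active terms, and we fix $W$ consecutive ones. Together with the $M+2$ vertices of $F$ on either side, they number at most $3W/2$. By density they lie in an interval of $X$ of length $2W$. At most $\eta W$ vertices of this interval are omitted, and each omitted vertex prevents at most $2M+4$ active terms from giving good pairs. Hence $F$ lies in at least $W/2$ good pairs.

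The map $(F,u)\mapsto F-u$ is injective on good pairs. Indeed, let $(F,u)$ and $(F',u')$ be good, with $F-u=F'-u'=G$. Then $F^\circ-u=(F')^\circ-u'$, since both are obtained by discarding $3W$ vertices from each end of $G$. By Lemma~\ref{lem:delete}(ii), the position of $u'$ in $F'$ is within $M+1$ of the position of $u$ in $F$. So $u'$ lies between the first and the last of the $2M+5$ vertices of $F$ centered at $u$. The only vertex of $X\setminus G$ in this range is $u$. Thus $u'=u$ and $F'=F$.

It follows that the number of dense $F$ with periodic $F^\circ$ is at most
\[
\frac2W\binom{k+n}{k-1}=\frac{2k}{W(n+1)}\binom{k+n}k\le\frac2K\binom{k+n}k.\qedhere
\]
\end{proof}

Call the first $W$ and the last $W$ vertices of $X$ its \emph{end vertices}. For $i\in[W]$, pair the $i$th vertex of $X$ with the $i$th vertex from the end. Let $s$ be the number of pairs from which $F$ contains exactly one vertex.

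\begin{claim}\label{clm:pairs}
The probability that $s<K/4$ is at most $8/K$.
\end{claim}

\begin{proof}
Put $m=k+n$. Each pair is counted by $s$ with probability $\pi=2kn/(m(m-1))\ge n/(2k)$. So the mean $\mu$ of $s$ is at least $K/2$. Two given pairs are both counted with probability
\[
\pi^2\cdot\frac{(n-1)(k-1)}{nk}\cdot\frac{m(m-1)}{(m-2)(m-3)}\le\pi^2\Big(1-\frac1n\Big)\Big(1+\frac5m\Big)\le\pi^2.
\]
Hence the variance of $s$ is at most $\mu$. By Chebyshev's inequality, $s<\mu/2$ with probability at most $4/\mu\le8/K$.
\end{proof}

Call two $k$-subsets of $X$ \emph{equivalent} if they agree outside the end vertices and contain the same number of vertices from each pair. The number $s$ is constant on each class.

\begin{claim}\label{clm:slide}
Suppose that a class has a member $F_0$ for which $F_0^\circ$ is aperiodic. Then the proportion of each color in this class is within $q/M+2q/\sqrt{s+1}$ of $1/q$.
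\end{claim}

\begin{proof}
Let $F$ be a uniformly random member of the class, and let $Y$ be the union of $F$ with all the end vertices. The sequence $Y$ is the same for every member. Let $t$ be the number of the first $W$ vertices of $X$ that $F$ omits. Then $0\le t\le W$, and $t$ is a constant plus a binomial variable with parameters $s$ and $1/2$.

For $W<i\le k-W$, the $i$th vertex of $F$ is the $(i+t)$th vertex of $Y$. So the color of $F$ is obtained by applying $g$ to the types of the intervals of $Y$ of length $\ell$ that start at positions $W+t+1,\dots,W+t+L$.

For every possible $t$, each such interval starts at or before position $2W+L\le3W$, and ends at or after position $W+\ell>k-2W$. The interval $F_0^\circ$ lies between positions $3W+1$ and $k-2W$ of $Y$, so all these intervals contain it. By Corollary~\ref{cor:separated}, their types form an $M$-separated sequence. Thus the color of $F$ is $\gamma_t$, where the sequence $(\gamma_t)$ satisfies Lemma~\ref{lem:sliding}(b).

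Let $p_i$ be the probability that $t=i$, and let $p^*=\max_i p_i\le1/\sqrt{s+1}$. For $0<\theta<p^*$, the set $J_\theta=\{i:p_i>\theta\}$ is an interval of integers, and $\int_0^{p^*}|J_\theta|\,d\theta=1$. The probability of a color $a$ equals
\[
\int_0^{p^*}|\{i\in J_\theta:\gamma_i=a\}|\,d\theta.
\]
By Lemma~\ref{lem:sliding}(b), this is within $q/M+2qp^*$ of $1/q$.
\end{proof}

By Claims~\ref{clm:rare} and~\ref{clm:pairs}, with probability at least $1-10/K-2/k$ the class of $F$ satisfies the hypothesis of Claim~\ref{clm:slide} and has $s\ge K/4$. Therefore the probability of each color differs from $1/q$ by at most
\[
\frac{10}K+\frac2k+\frac qM+\frac{4q}{\sqrt K}\le\ve,
\]
by~\eqref{eq:constants} and because $k$ is large. So every $(k+n)$-subset of $V$ is $\ve$-balanced. Since $|V|=T_h(2)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If all $(k+n)$-sets are $\ve$-balanced, then so are all larger sets, by averaging. Theorem~\ref{thm:main} with $n=\min\{m-k,\lfloor k/\log k\rfloor\}$ therefore gives $\log^*D_k(m;q,\ve)\ge(1-o(1))k$. On the other hand $D_k(m;q,\ve)\le R_k(m;q)$, and Lemma~\ref{lem:ER} gives $\log^*R_k(m;q)\le k+\log^*m+O_q(1)$.
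\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} treats $\ve$ as a constant. The colorings of Pudl\'ak and R\"odl~\cite{PR} live on a much smaller set, but their imbalance is exponentially small in $n$, which our argument does not achieve.

\begin{question}
How does the tower height of $D_k(k+n;q,\ve)$ depend on $\ve$? Can it be linear in $k$ when $n\to\infty$ and $\ve$ is exponentially small in $n$?
\end{question}

The proof of Theorem~\ref{thm:square}(ii) spends one spare vertex on breaking periodicity and $q$ more on sliding. It says nothing about sets of $k+1$ vertices, where the known bounds on the height of $R_k(k+1;2)$ are about $k/2$ and about $k$.

\begin{question}
For fixed $q$, what is the least $n$ such that the $k$-subsets of a tower of height $(1-o(1))k$ can be $q$-colored with all $q$ colors appearing in every $(k+n)$-set?
\end{question}

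Theorem~\ref{thm:square}(ii) shows that the answer is at most $q+1$.

Finally, our lower bounds lose a number of exponentials that depends on $q$, so they give no information in small uniformity. In particular, they leave open the conjecture of Mulrenin, Pohoata and Zakharov~\cite{MPZ} that, for some constant $c$, every $3$-coloring of the triples of a set of size $2^{n^c}$ contains an $n$-set with at most two colors.

\end{document}
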